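\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Free Quotients and $2$-Arrangements]
{Free Quotients and Homotopy Types of\\ $2$-Arrangements in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{arrangement, link, braid, cup product, free group}

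\begin{abstract}
Matei and Suciu proved that, for each $n\ge 6$, the cohomology ring fails to
determine the homotopy type of the complement of $n$ transverse planes in
$\R^4$. We give a short proof that needs no computer: one complement has a map
to a free group which the other lacks. We also derive by hand their
classification for $n\le 6$, and strengthen their lower bound on the number of
homotopy types to an exponential one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $2$-arrangements of Goresky and MacPherson~\cite{GM} are real analogues of
complex hyperplane arrangements. In $\R^4$, a {\em $2$-arrangement} is a finite
set $\A$ of pairwise transverse planes through the origin. We write $X(\A)$ for
the complement of their union. The planes cut out a link in the unit sphere,
and the linking numbers of this link determine the ring $H^*(X(\A);\Z)$.
Ziegler~\cite{Z} showed that the ring is not determined by the number of
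planes. He asked whether it determines the homotopy type, and suggested as a
test case two configurations of six lines due to Mazurovski\u{\i}~\cite{M}.

The answer was found by Matei and Suciu~\cite{MS1}. Our main purpose is to give
a simpler proof of their theorem (see Theorem~\ref{thm:pair}).

\begin{thm}\label{thm:main}
Let $n\ge 6$. There are two $2$-arrangements of $n$ planes in $\R^4$ whose
complements are not homotopy equivalent, although their integral cohomology
rings are isomorphic.
\end{thm}

The proof in~\cite{MS1} counts torsion points on characteristic varieties. It
relies on machine calculations with an Alexander polynomial that has six
variables and $667$ terms. A second proof for $n=6$, in~\cite{MS2}, counts
subgroups of a nilpotent quotient, again by machine.

Our argument runs as follows. The cup product singles out a subspace $U$ of
$H_1(X;\Q)$, and we ask whether some homomorphism from $\pi_1(X)$ to a free
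group kills exactly $U$ in homology. For one arrangement, such a map is visible
from the equations. For the other, it would make the group of a certain
subarrangement act on the real line without a fixed point, with all meridians
acting as dilations by~$9$. That subarrangement has a cyclic symmetry permuting
its six planes. Because of the symmetry, excluding the action comes down to the
fact that $y^6+8y^5+72y-81$ has no root of modulus~$3$.

The vectors that define $U$ also lead to the other two principal results
of~\cite{MS1}. For $n\ge 3$, let $t_n$ be the number of isomorphism types of
trees with $n$ leaves and no vertex of valence~$2$, and put $t_1=t_2=1$. Let
$p$ be the partition function. The first lower bound for $t_n$ below is the
number of homotopy types obtained in~\cite{MS1} (see
Corollary~\ref{cor:count}).

\begin{thm}\label{thm:lower}
Complements of $2$-arrangements of $n\ge1$ planes in $\R^4$ have at least $t_n$
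homotopy types. Moreover, $t_n\ge p(n-1)-\lfloor\frac{n-1}{2}\rfloor$ and
$t_n\ge 2^{n-4}$.
\end{thm}

A {\em rigid isotopy} is a deformation through $2$-arrangements. The rigid
isotopy types for $n\le 6$ were listed by Viro~\cite{V} and
Mazurovski\u{\i}~\cite{M}. As in~\cite{MS1}, their list is an input to the
next result (see Theorem~\ref{thm:six}). It is not used for the preceding two.

\begin{thm}\label{thm:class}
Two $2$-arrangements of at most six planes in $\R^4$ have homotopy equivalent
complements if and only if one is rigidly isotopic to the other or to its
mirror image.
\end{thm}

Several of our ideas come from earlier work. Invariants built from the cup
product by exterior algebra appear in~\cite{Z,MS2}, and the passage from $6$ to
$n$ planes by cabling is taken from~\cite{MS1}. Comparing free quotients with
cup products, and obstructing them by Alexander invariants, are established
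techniques; see~\cite{DPS,H}. Our calculation with dilations is the Burau
representation at $t=9$. Great circle links with cyclic symmetry were studied
by Walsh~\cite{W}. The sign patterns that we attach to trees are two-graphs
introduced by Cameron~\cite{C}.

In \S\ref{sec:links}, we fix coordinates and define $U$. In
\S\ref{sec:braids}, we study the symmetric arrangement of six planes. In
\S\ref{sec:pair}, we finish the proof of Theorem~\ref{thm:main}.
Theorems~\ref{thm:lower} and~\ref{thm:class} are proved in \S\ref{sec:trees}
and \S\ref{sec:class}.

\section{Arrangements, Links, and Cup Products}\label{sec:links}

This section recalls how the link of an arrangement governs its cohomology, and
introduces the subspace $U$.

\subsection{}
Identify $\R^4$ with $\C^2$. For $a,b\in\C$, let
\[
H(a,b)=\{(z,w)\mid w=az+b\bar z\},
\]
oriented by the coordinate $z$. Two such planes are transverse exactly when
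$|a-a'|\ne|b-b'|$. Given an arrangement of planes $H(a_i,b_i)$, we may replace
the unit sphere by the boundary of a bidisc $\{|z|\le 1,\ |w|\le N\}$, with $N$
large. The link is then the closed pure braid with strands
$w=a_iz+b_i\bar z$, $|z|=1$. Its complement is a deformation retract of
$X(\A)$. The linking number of two strands is the winding number of their
difference:
\begin{equation}\label{eq:lk}
l_{ij}=\sgn\bigl(|a_i-a_j|-|b_i-b_j|\bigr).
\end{equation}

\subsection{}\label{ss:cup}
Let $X$ be the complement of any oriented $2$-arrangement in $\R^4$. We use the
standard description of the homology of a link complement. The meridians $m_i$
form a basis of $H_1(X;\Z)$. The tori around the components generate
$H_2(X;\Z)$, the only relation being that their sum is zero. There is no higher
homology. The dual of the cup product, $H_2\to\bigwedge^2H_1$, sends the $i$-th
torus to the product of its meridian and its longitude,
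\[
\omega_i=m_i\wedge\sum_{j\ne i}l_{ij}m_j .
\]
In particular, the linking numbers determine $H^*(X;\Z)$. Reversing the $i$-th
component negates $m_i$ and the numbers $l_{ij}$, and changes none of the
$\omega_j$.

\begin{defn}
Let $V=H_1(X;\Q)$, and let $R\subset\bigwedge^2V$ be the span of the
$\omega_i$. For $f\in V$, put $\nu(f)=\dim\bigl(R\cap(f\wedge V)\bigr)$. We
call $f$ {\em special} if $\nu(f)\ge2$, and denote by $U\subset V$ the span of
the special vectors.
\end{defn}

Since $R$ is the image of the dual of the cup product, a homotopy equivalence
preserves $R$, $\nu$, and $U$.

\begin{prop}\label{prop:U}
Suppose the planes are divided into blocks $I_0,I_1,I_2$, each of size at least
$2$, with $l_{ij}=1$ within a block and $l_{ij}=-1$ between blocks. Then $U$ is
spanned by the three vectors $M_r=\sum_{i\in I_r}m_i$.
\end{prop}

\begin{proof}
Let $U'$ be their span, and let $V_r$ be the span of the $m_i$ with $i\in I_r$.
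The vectors $f_r=2M_r-(M_0+M_1+M_2)$ form a basis of $U'$. For $i\in I_r$ we
have $\omega_i=m_i\wedge f_r$. Thus $R=\sum_r V_r\wedge f_r$, and each $f_r$ is
special.

Now let $f\notin U'$, and suppose $f\wedge y\in R$. Since $R$ maps to zero in
$\bigwedge^2(V/U')$, we may subtract a multiple of $f$ from $y$ and assume
$y=\sum y_rf_r$. Comparing coefficients of $f_r$ in
$(V\wedge U')/\bigwedge^2U'=(V/U')\otimes U'$, we find that the class of $y_rf$
lies in the $r$-th summand of $V/U'=\bigoplus_r V_r/\Q M_r$. The class of $f$
lies in at most one summand, so $y_r=0$ for all other $r$. Hence $\nu(f)\le1$.
\end{proof}

\section{Braids and Affine Actions}\label{sec:braids}

In this section we find the braid of one arrangement of six planes, and deduce
a fixed point property of its group.

\subsection{}\label{ss:L}
Put $\eta=e^{\pi\ii/3}$, and let
\[
\LL=\bigl\{H(\tfrac23\eta^{2k},\eta^k)\mid k=0,\dots,5\bigr\}.
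\]
For indices at cyclic distance $1$, $2$, $3$, the pair
$(|a_i-a_j|,|b_i-b_j|)$ equals $(2/\sqrt3,1)$, $(2/\sqrt3,\sqrt3)$, $(0,2)$.
So $\LL$ is a $2$-arrangement, and the corresponding linking numbers are $+1$,
$-1$, $-1$.

Let $\s_1,\dots,\s_5$ be the standard generators of the braid group $B_6$, and
let $\delta=\s_1\cdots\s_5$. Place the six points at the vertices of a regular
hexagon. Then the $\s_i$ are the half-twists along five consecutive edges,
$\delta$ is the rotation through $\pi/3$, and $\delta^6$ is the central full
twist.

\begin{prop}\label{prop:braid}
The link of $\LL$ is the closure of $\beta=(\s_1^2\delta)^{12}\delta^{-18}$.
\end{prop}

\begin{proof}
Put $h_s(v)=v+sv^2$. On $|z|=1$, the $k$-th strand is
\[
w=z^{-3}\,h_{2/3}(\eta^kz^2).
\]
The factor $z^{-3}$ contributes $\delta^{-18}$. The set
$\{h_s(\eta^ke^{\ii\theta})\}_k$ has period $\pi/3$ in $\theta$. So the braid
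of $\LL$ is $\gamma^{12}\delta^{-18}$, where $\gamma$ is the braid traced
during one period with $s=2/3$. With $s=0$, one period traces $\delta$.

Let $s$ grow from $0$ to $2/3$. Distinct vertices $v,v'$ of the rotating
hexagon have the same image under $h_s$ exactly when $s(v+v')=-1$. Since
$|v+v'|$ is $\sqrt3$, $1$, or $0$, there is just one collision per period. It
occurs at $s=1/\sqrt3$, $\theta=\pi/6$, with $v,v'=e^{\pm5\pi\ii/6}$.

Approach the collision from $s=0$, keeping $\theta=\pi/6$. The two colliding
points have imaginary parts $\pm(1-\sqrt3s)/2$, while the other four have
imaginary parts $\pm1$ and $\pm(1+\sqrt3s)/2$. Thus the segment joining the
two, initially an edge of the hexagon, shrinks to a point without meeting the
other four. Passing the collision therefore inserts some number $m$ of full
twists along that edge, and $\gamma$ is conjugate to $\s_1^{2m}\delta$.

Finally, the exponent sum of a pure braid is twice the sum of its linking
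numbers. Hence $12(2m+5)-90=2(6-9)$, and $m=1$.
\end{proof}

\subsection{}
For any group $G$, the braid group acts on $G^6$ from the right, with $\s_i$
replacing $(g_i,g_{i+1})$ by $(g_ig_{i+1}g_i^{-1},g_i)$. By Artin's
presentation (see~\cite{B}), the group of a closed $6$-braid is generated by
meridians of its six strands, and their images under any homomorphism to $G$
form a tuple fixed by the braid.

\begin{prop}\label{prop:fixed}
Suppose $\pi_1(X(\LL))$ acts on $\R$ by affine maps, and every meridian acts
with slope $9$. Then the action has a fixed point.
\end{prop}

\begin{proof}
Let $(g_1,\dots,g_6)$ be any tuple of affine maps of slope $9$, with fixed
points $c_1,\dots,c_6$. Put $d_i=c_{i+1}-c_i$, with indices modulo $6$. The
generator $\s_1$ replaces $(c_1,c_2)$ by $(c_1+9d_1,c_1)$, and hence
$(d_6,d_1,d_2)$ by $(d_6+9d_1,\,-9d_1,\,d_2+d_1)$. The braid $\delta$ shifts
the tuple cyclically and conjugates it by $g_1$, so it replaces $d$ by
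$9(d_2,\dots,d_6,d_1)$. Therefore $\s_1^2\delta$ acts on $d$ as $9C$, where
\[
Cd=(d_2-8d_1,\ d_3,\ d_4,\ d_5,\ d_6-72d_1,\ 81d_1),
\]
and $\beta$ acts as $9^{-18}(9C)^{12}=(C/3)^{12}$.

Now $C$ is a companion matrix, with characteristic polynomial
\[
y^6+8y^5+72y-81 .
\]
If $|y|=3$, the second term has modulus $1944$, while the moduli of the others
add up to $729+216+81=1026$. So $C$ has no eigenvalue of modulus $3$, and $1$
is not an eigenvalue of $(C/3)^{12}$. A tuple fixed by $\beta$ thus has $d=0$,
that is, $c_1=\dots=c_6$.
\end{proof}

\section{Cohomologically Equivalent Pairs}\label{sec:pair}

We can now write down the two arrangements of Theorem~\ref{thm:main} and tell
them apart.

\subsection{}
Fix $n\ge6$, and put $I_0=\{0,3\}\cup\{6,\dots,n-1\}$, $I_1=\{1,4\}$,
$I_2=\{2,5\}$. The first arrangement is
\[
\KK_n=\{H(i/n,\,3r)\mid r=0,1,2,\ i\in I_r\}.
\]
The second, $\LL_n$, consists of $\LL$ together with the planes
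$H(\frac23+i\tau,1)$, for $6\le i<n$. Here $\tau>0$ is so small that the new
strands lie in a tube around strand $0$ which misses strands $1,\dots,5$. In
$\LL_n$, we reverse the orientations of planes $1$, $3$, and $5$.

\begin{thm}\label{thm:pair}
For all $n\ge6$, the complements $X(\KK_n)$ and $X(\LL_n)$ have isomorphic
integral cohomology rings and are not homotopy equivalent.
\end{thm}

\begin{proof}
By \eqref{eq:lk} and \S\ref{ss:L}, both arrangements have $l_{ij}=1$ within
each block $I_r$ and $l_{ij}=-1$ between blocks. So the rings are isomorphic,
and in both cases $U$ is spanned by $M_0,M_1,M_2$. Consider the following
homotopy-invariant property of $X$:
\begin{itemize}
\item[$(*)$] There is a homomorphism $\rho$ from $\pi_1(X)$ to a free group $F$
such that $\rho_*\colon V\to H_1(F;\Q)$ has kernel $U$.
\end{itemize}

{\em The complement of $\KK_n$ satisfies $(*)$.} Define
$q_r\colon X(\KK_n)\to\C\cup\{\infty\}$ by $q_r=(w-3r\bar z)/z$. This map omits
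the values $i/n$, for $i\in I_r$. Let $S_r$ be the punctured sphere obtained
from the closed unit disc by removing these values and collapsing the boundary
to a base point. The three closed sets $\{|q_r|\le1\}$ are disjoint, since
$|q_r-q_{r'}|=3|r-r'|$ wherever $z\ne0$. Use $q_r$ on the $r$-th set, and send
everything else to the base point. This defines a map
\[
X(\KK_n)\longrightarrow S_0\vee S_1\vee S_2
\]
to a space with free fundamental group. The meridians go to the loops around
the punctures. The only relations among these loops in homology are that they
sum to zero on each $S_r$. So the kernel is $U$.

{\em The complement of $\LL_n$ does not satisfy $(*)$.} Suppose that $\rho$
exists. The complement of strands $1,\dots,5$ and of the tube around strand $0$
lies in $X(\LL_n)$, and is homotopy equivalent to $X(\LL)$. So we have
homomorphisms
\[
\pi_1(X(\LL))\longrightarrow\pi_1(X(\LL_n))\xrightarrow{\ \rho\ }F .
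\]
The image $F'$ of the composite is free, being a subgroup of $F$.

Let $x_0,\dots,x_5$ be the meridians of $\LL$, oriented as in
\S\ref{sec:braids}. Their classes in $V=H_1(X(\LL_n);\Q)$ are
\[
M_0-m_3,\quad -m_1,\quad m_2,\quad -m_3,\quad m_4,\quad -m_5 .
\]
Modulo $U$, we thus have $x_k=x_{k+3}$, and $x_0,x_1,x_2$ are independent.
Hence the image of $F'$ in $H_1(F;\Q)$ is free abelian on $x_0,x_1,x_2$. It
follows that $F'$ has rank at least $3$, and that some homomorphism
$\phi\colon F'\to\Z$ takes the value $1$ on all six meridians.

In a basis of $F'$, choose distinct elements $e_1,e_2$ with $\phi(e_1)\ne0$.
Let $e_2$ act on $\R$ by $x\mapsto9^{\phi(e_2)}x+1$, and let every other basis
element $e$ act by $x\mapsto9^{\phi(e)}x$. Then every meridian of $\LL$ acts
with slope $9$. But $e_1$ fixes only $0$, and $e_2$ moves $0$. This contradicts
Proposition~\ref{prop:fixed}.
\end{proof}

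\section{Special Vectors and Trees}\label{sec:trees}

The proof of Theorem~\ref{thm:main} is complete. In this section we find the
special vectors of an arbitrary arrangement, and use them to prove
Theorem~\ref{thm:lower}.

\begin{defn}
A {\em node} of $\A$ consists of an orientation of its link, up to overall
reversal, and a sign $\e$, such that the graph on the planes with edges
$\{ij\mid l_{ij}=-\e\}$ has at least three connected components. These are the
{\em branches} of the node. The {\em vector} of the node is the sum of the
meridians in that orientation. A node {\em separates} three planes if they lie
in three different branches.
\end{defn}

A graph and its complement cannot both be disconnected, so distinct nodes have
non-proportional vectors. For $\lambda\in\Q^n$, write
\[
\omega(\lambda)=\sum_i\lambda_i\omega_i
=\sum_{i<j}l_{ij}(\lambda_i-\lambda_j)\,m_i\wedge m_j .
\]
This vanishes exactly when $\lambda$ is constant.

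\begin{prop}\label{prop:nodes}
For any $2$-arrangement in $\R^4$, the following hold.
\begin{enumerate}
\item[(a)] Three given planes are separated by at most one node.
\item[(b)] If $f$ is the vector of a node, then $\omega(\lambda)\in f\wedge V$
if and only if $\lambda$ is constant on each branch. In particular, there are
$\nu(f)+1$ branches.
\item[(c)] Every special vector is a multiple of the vector of a node.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If a node separates $i,j,k$, then $\e=l_{ij}l_{jk}l_{ki}$, a product that
does not depend on orientations. The equations $l_{ij}=l_{jk}=l_{ki}=\e$ fix
the orientations of these three planes, up to overall reversal. Any other plane
has linking number $\e$ with at least two of them, and this fixes its
orientation.

(b) For any nonzero $f=\sum f_im_i$, the condition
$\omega(\lambda)\in f\wedge V$ means $f\wedge\omega(\lambda)=0$. That is, for
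all distinct $i,j,k$,
\begin{equation}\label{eq:triple}
f_il_{jk}(\lambda_j-\lambda_k)+f_jl_{ki}(\lambda_k-\lambda_i)
+f_kl_{ij}(\lambda_i-\lambda_j)=0 .
\end{equation}
In the orientation of a node, all $f_i=1$. If $l_{ij}=-\e$, take $k$ in another
branch; then \eqref{eq:triple} gives $\lambda_i=\lambda_j$. Conversely, if
$\lambda$ is constant on branches, then
$\omega(\lambda)=\e(\sum\lambda_im_i)\wedge f$.

(c) Let $E$ be the space of solutions $\lambda$ of \eqref{eq:triple}, and view
the coordinate functions as points $P_i\in E^*$. Their affine span has
dimension $\nu(f)\ge2$. If $P_i,P_j,P_k$ are not collinear, then
\eqref{eq:triple} forces
\[
f_il_{jk}=f_jl_{ki}=f_kl_{ij}.
\]
Any two distinct points belong to such a triple, so all the $|f_i|$ are equal.
After rescaling and reorienting, all $f_i=1$. Then $l_{ij}=l_{ik}$ whenever
$P_j,P_k\ne P_i$: if the three points are collinear, compare both numbers with
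$l_{ih}$, for some $P_h$ off their line. So $l_{ij}$ takes a single value $\e$
on all pairs with $P_i\ne P_j$. As there are at least three distinct points, we
have a node.
\end{proof}

\subsection{}
Let $T$ be a tree with $n\ge3$ leaves and no vertex of valence $2$. Root it at
an interior vertex, and number the children of each vertex. Give an interior
vertex $v$ of depth $|v|$ the sign $\e_v=(-1)^{|v|}$. If a leaf $i$ lies below
$v$, let $c_v(i)$ be the number of the child of $v$ leading to $i$; otherwise
let $c_v(i)=0$. For small $\tau>0$, let $\A_T$ consist of the planes
$H(a_i,b_i)$, where
\[
a_i=\sum_{\e_v=1}c_v(i)\tau^{|v|},\qquad
b_i=\sum_{\e_v=-1}c_v(i)\tau^{|v|}.
\]
By \eqref{eq:lk}, $l_{ij}$ is the sign of the last common ancestor of $i$ and
$j$. Hence $l_{ij}l_{jk}l_{ki}$ is the sign of the {\em median} of $i,j,k$, the
vertex where the paths between them meet.

\begin{thm}\label{thm:tree}
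The cohomology ring of $X(\A_T)$ determines $T$.
\end{thm}

\begin{proof}
Fix an interior vertex $v$. Reverse each leaf, not below $v$, whose last common
ancestor with $v$ has sign $-\e_v$. Then $l_{ij}=\e_v$ for leaves in different
components of $T-v$. Let $u$ be an interior neighbor of $v$, and let $i,j$ be
leaves in its component of $T-v$ whose connecting path passes through $u$.
Taking $k$ in another component, we get
$l_{ij}=l_{ij}l_{jk}l_{ki}=\e_u=-\e_v$. Since $u$ has valence at least $3$,
such pairs connect all the leaves of that component. Thus $v$ gives a node
whose branches are the sets of leaves of the components of $T-v$. Every triple
is separated by its median, so there are no other nodes, by
Proposition~\ref{prop:nodes}(a).

The lines of special vectors therefore correspond to the interior vertices, and
$\nu+1$ is the valence. It remains to recover adjacency. For interior vertices
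$u\ne v$, with vectors $f_u,f_v$, the branch of $u$ toward $v$ and the branch
of $v$ toward $u$ together contain all the leaves. They are disjoint exactly
when $u$ and $v$ are adjacent. So adjacency means that some nonconstant
$\lambda$ is constant on the branches of both nodes. By
Proposition~\ref{prop:nodes}(b), this says that
$R\cap(f_u\wedge V)\cap(f_v\wedge V)\ne0$.
\end{proof}

\begin{cor}\label{cor:count}
For each $n\ge1$, at least $t_n$ cohomology rings occur, and $t_n$ satisfies
the two bounds of Theorem~\ref{thm:lower}.
\end{cor}

\begin{proof}
We may assume $n\ge3$, and only the bounds remain to be proved. Trees whose
interior vertices form a path correspond to compositions of $n-2$ up to
reversal, by listing the valences minus $2$. So $t_n\ge2^{n-4}$.

Next take a partition of $n-1$ with at least two parts. To a central vertex,
attach one leaf, a further leaf for each part $1$, and a vertex carrying $m$
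leaves for each part $m\ge2$. Two partitions give the same tree only if each
has a single part exceeding $1$, and these parts are $m$ and $n-m$. There are
$\lfloor\frac{n-3}{2}\rfloor$ such coincidences. Thus
$t_n\ge p(n-1)-1-\lfloor\frac{n-3}{2}\rfloor
=p(n-1)-\lfloor\frac{n-1}{2}\rfloor$.
\end{proof}

\section{Arrangements of at Most Six Planes}\label{sec:class}

We conclude by proving Theorem~\ref{thm:class}. Beyond the trees and the pair
$\KK_6,\LL_6$, only four arrangements are needed.

\subsection{}
According to Viro~\cite{V} and Mazurovski\u{\i}~\cite{M}, the numbers of rigid
isotopy types, modulo mirror images, are
\begin{equation}\label{eq:list}
1,\ 1,\ 1,\ 2,\ 4,\ 11\qquad\text{for } n=1,\dots,6 .
\end{equation}
(They work with the equivalent configurations of skew lines; their list is
reproduced in \cite[\S9]{MS1}.) Rigid isotopies and reflections preserve the
homotopy type of the complement, and $n$ is its first Betti number. So
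Theorem~\ref{thm:class} follows from the next statement.

\begin{thm}\label{thm:six}
For $n\le6$, the number of homotopy types of complements is at least the number
given in \eqref{eq:list}.
\end{thm}

\begin{proof}
We have $t_4=2$, $t_5=3$, and $t_6=7$. Since $X(\KK_6)$ and $X(\LL_6)$ share a
ring, there are more homotopy types than rings when $n=6$. So it is enough to
find, besides the rings of trees, one ring for $n=5$ and three for $n=6$.

Take $n-1$ planes $H(a_i,b_i)$, and let $\Gamma$ be the graph of pairs with
$l_{ij}=1$. Add the plane $z=0$, labeled $\infty$ and oriented so that all
$l_{i\infty}=-1$. Say that the result has {\em type} $\Gamma$. The first four
or five planes of $\LL$ give the paths $P_4$ and $P_5$. The planes
$H(\zeta^{2k},\zeta^k)$, with $\zeta=e^{2\pi\ii/5}$, give the cycle $C_5$. The
first four planes of $\LL$, together with $H(0,b)$ for large $b$, give
$P_4\sqcup\{o\}$, where $o$ is an isolated vertex.

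For $n\le6$, a node has two branches of size $1$ or a branch of size $2$.
Either way, there are planes $i\ne j$ for which $l_{ik}l_{jk}$ does not depend
on $k\notin\{i,j\}$. This condition is independent of orientations. In type
$\Gamma$, it requires a vertex adjacent to all or none of the others, or two
vertices with the same neighbors among the rest. So types $P_4$, $P_5$, $C_5$
have no nodes.

Type $P_4\sqcup\{o\}$ has a node with the three branches $P_4$, $\{o\}$,
$\{\infty\}$. By Proposition~\ref{prop:nodes}(a), a triple separated by another
node would omit $o$ or $\infty$. Deleting the omitted plane would leave a node
in type $P_4$. So there is no other node. On the other hand, a tree with six
leaves gives either several nodes or one node with six branches. By
Proposition~\ref{prop:nodes}, none of our four rings is the ring of a tree, and
only $P_5$ and $C_5$ remain to be distinguished.

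For $n=6$, let $R_\Z=\{\omega(\lambda)\mid\lambda\in\Z^6\}$ be the image of
$H_2(X;\Z)$. The Pfaffian $\Pf(\omega)=\omega^3/6$ takes values in
$\bigwedge^6H_1(X;\Z)\cong\Z$. For a set $A$ of three planes, let
$B_A=(l_{ij})_{i\in A,\,j\notin A}$. Since $\omega_i^2=0$,
\[
\Pf(\omega(\lambda))=\sum_{|A|=3}\pm\det B_A\prod_{i\in A}\lambda_i .
\]
A $3\times3$ matrix of signs has determinant $0$ or $\pm4$. So the parity of
$\Pf/4$ is a function on $R_\Z/2R_\Z$. The elements of this group correspond to
unordered pairs $\{A,A^c\}$ of complementary sets of planes, through
$\sum_{i\in A}\omega_i=-\sum_{i\in A^c}\omega_i$. The function is odd exactly
when $|A|=3$ and $\det B_A\ne0$. Thus the cohomology ring determines how many
of the matrices $B_A$ are singular.

In type $P_5$, let $A$ consist of $\infty$, an end of the path, and its
neighbor. Then $B_A$ has two equal rows. In type $C_5$, the linking matrix $S$,
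with zero diagonal, has orthogonal rows, so $S^2=5I$. Hence
$B_AB_A^{\top}=5I-S_A^2$, where $S_A$ is the principal submatrix on $A$. The
eigenvalues of $S_A$ have modulus at most $2$, so no $B_A$ is singular.
\end{proof}

\begin{rem}
The proof shows that the eleven types with $n=6$ have exactly ten cohomology
rings, which recovers the classification in~\cite{MS2}. It also shows that
$\{\KK_6,\LL_6\}$ is Mazurovski\u{\i}'s pair, up to rigid isotopy and mirror
images, since no other two types share a ring.
\end{rem}

\end{document}
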